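\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}
\baselineskip=15pt

\title[Extensions between rank 1 modules by counting homomorphisms]{Extensions between rank 1 modules of Grassmannian cluster categories by counting homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baur and Bogdanic which describes $\Ext^1(L_I,L_J)$, for rank 1 modules in a Grassmannian cluster category, as a module over the centre $\F[t]$. Their matrix reduction is replaced by one computation, that of the dimension of $\Hom(L_I,L_J/t^mL_J)$. The same computation gives a formula for the lengths of the cyclic summands in terms of the rims. From this formula we recover their algorithm, as well as the symmetry of $\Ext^1(L_I,L_J)$ in $I$ and $J$.
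\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Building on Postnikov's work \cite{POS}, Scott \cite{SCT} found a cluster algebra structure on the homogeneous coordinate ring of the Grassmannian ${\rm Gr}(k,n)$. Geiss, Leclerc and Schr\"oer \cite{GLS} modelled this structure by modules over a preprojective algebra, and Jensen, King and Su \cite{JKS} by the Cohen-Macaulay modules over an algebra $B$ with centre $\F[t]$ (or rather over its completion). In the latter model the Pl\"ucker coordinates correspond to the rank 1 modules $L_I$, where $I$ is a $k$-subset of $\{1,\dots,n\}$. By \cite[Proposition 5.6]{JKS}, the space $\Ext^1(L_I,L_J)$ vanishes exactly when $I$ and $J$ are non-crossing.

Baur and Bogdanic \cite[Theorem 3.1]{BB} determined this space for all $I$ and $J$. It is a direct sum of $s-1$ modules $\F[t]/(t^{h_i})$, where $s$ counts certain pairs of trapezia between the two rims, and the $t^{h_i}$ are invariant factors of a matrix $D^*$ coming from a projective presentation of $L_I$. They prove this by diagonalising $D^*$. One series of row and column operations removes the entries $\pm1$, and is matched with merging of trapezia. A redundant column is then located by means of the canonical map $L_I\to L_J$, and a second series of operations deals with the remaining entries. Each series splits into cases according to the position of the pivot. This argument is used again in \cite{BBGE}, and we know of no other proof of the theorem.

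The proof given here needs no matrix operations. The invariant factors of $D^*$ are determined by its kernels modulo the powers of $t$, and these kernels are the spaces $\Hom(L_I,L_J/t^mL_J)$. If such a homomorphism is written down one edge at a time, then each equation reads $q'=q$, $q'=tq$ or $q=tq'$, and the solutions can be counted directly. In the second section we describe the homomorphisms out of $L_I$. In the third section we do the count, which proves the theorem together with a formula for the $h_i$. Apart from basic homological algebra, we only use the existence of the Smith normal form.

Several ingredients are borrowed. The presentation of $L_I$ and the matrix $D^*$ come from \cite{JKS}, and are the starting point of \cite{BB}; we derive them afresh. Solving for a homomorphism edge by edge, and discarding the edges where two rims are parallel, is familiar from work on rank 2 modules, see \cite[Section 3]{BO}. The operation on words that appears in our count is the \emph{10-elimination} of box-ball systems, see \cite[Section 2]{YYT}. Kobayashi and Tsujimoto \cite{KT} have related these systems to Smith normal forms of bidiagonal matrices. Finally, a different dimension count gives $\dim\Ext^1$ in the Grassmannian categories of infinite rank \cite{ACFGS}. No result of these papers is assumed in our proof.

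\subsection{Notation and set-up}
Fix a field $\F$ and integers $0<k<n$. We take a circle with vertices and edges both indexed by $\mathbb Z_n$, where the edge $i$ runs from the vertex $i-1$ to the vertex $i$. The set of edges from a vertex $a$ to a vertex $b$ is thus the cyclic interval $(a,b]=\{a+1,\dots,b\}$. Replacing each edge $i$ by two arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$ gives a quiver. The algebra $B$ is its path algebra over $\F$, subject to the relations $xy=yx$ and $x^k=y^{n-k}$ at every vertex. Paths are composed from right to left, and indices of arrows are often omitted.

Write $e_i$ for the idempotent at $i$, and $P_i=Be_i$ for the corresponding projective module, so that $\Hom(P_i,N)=e_iN$ for any $B$-module $N$. All $\Hom$ and $\Ext$ spaces are taken over $B$. The element $t=\sum_i x_iy_i$ is central, so these spaces are modules over $Z=\F[t]$. The relations give
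\[
x_iy_i=te_i,\qquad y_ix_i=te_{i-1},\qquad x^ne_i=x^{n-k}y^{n-k}e_i=t^{n-k}e_i .
\]

\begin{de}[\cite{JKS}, Definition 5.1]
Let $I$ be a set of $k$ edges. The \emph{rank $1$ module} $L_I$ is the free $Z$-module with basis $g_i\in e_iL_I$, $i\in\mathbb Z_n$, on which the arrows act by
\begin{align*}
x_ig_{i-1}&=g_i, & y_ig_i&=tg_{i-1} &&\text{if } i\in I,\\
x_ig_{i-1}&=tg_i, & y_ig_i&=g_{i-1} &&\text{if } i\notin I.
\end{align*}
\end{de}

The \emph{rim} of $L_I$ is the zigzag path whose $i$th step goes down if $i\in I$, and up otherwise. Its \emph{valleys} $v_j$ and \emph{peaks} $u_j$ alternate, and we list them in cyclic order as $v_1,u_1,\dots,v_p,u_p$, with indices modulo $p$. So $I$ is the union of the intervals $(u_j,v_{j+1}]$, and its complement is the union of the intervals $(v_j,u_j]$.

For a second $k$-subset $J$, put
\[
a_j=\#\bigl((v_j,u_j]\cap J\bigr),\qquad b_j=\#\bigl((u_j,v_{j+1}]\setminus J\bigr).
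\]
The matrix studied in \cite{BB} is
\begin{equation}\label{eq:D}
D^*=\begin{pmatrix}
-t^{a_1}&&&t^{b_p}\\
t^{b_1}&-t^{a_2}&&\\
&\ddots&\ddots&\\
&&t^{b_{p-1}}&-t^{a_p}
\end{pmatrix}.
\end{equation}
When $p=1$, its only entry is understood to be $t^{b_1}-t^{a_1}=0$.

\section{Homomorphisms from rank 1 modules}

In this section we write down the equations for a homomorphism out of $L_I$. From them we obtain a projective presentation of $L_I$, and a power of $t$ that kills its extension spaces.

\begin{lem}\label{hom}
For any $B$-module $N$, the map $f\mapsto (f(g_i))_i$ identifies $\Hom(L_I,N)$ with the set of tuples $(z_i)_{i\in\mathbb Z_n}$, $z_i\in e_iN$, such that
\begin{equation}\label{eq:edge}
z_i=x_iz_{i-1}\quad (i\in I),\qquad\qquad z_{i-1}=y_iz_i\quad (i\notin I).
\end{equation}
\end{lem}

\begin{proof}
The $Z$-linear map $g_i\mapsto z_i$ is $B$-linear if and only if it commutes with the arrows. For $i\in I$ this means $x_iz_{i-1}=z_i$ and $y_iz_i=tz_{i-1}$, and the second equation is $y_i$ times the first. For $i\notin I$ it means $y_iz_i=z_{i-1}$ and $x_iz_{i-1}=tz_i$, and the second equation is $x_i$ times the first.
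\end{proof}

\begin{prop}[cf.\ \cite{JKS}]\label{pres}
There is an exact sequence
\[
\bigoplus_{j=1}^p P_{v_j}\xrightarrow{\ D\ }\bigoplus_{j=1}^p P_{u_j}\xrightarrow{\ \pi\ }L_I\longrightarrow 0
\]
such that $\Hom(D,L_J)\colon Z^p\to Z^p$ is given by the matrix $D^*$.
\end{prop}

\begin{proof}
Let $X_j$ be the shortest path of $x$-arrows from $u_{j-1}$ to $v_j$, and $Y_j$ the shortest path of $y$-arrows from $u_j$ to $v_j$. Set $\pi(e_{u_j})=g_{u_j}$ and $D(e_{v_j})=X_j-Y_j$.

Each equation in \eqref{eq:edge} expresses the unknown at the lower end of a step of the rim through the unknown at its upper end. Walking down from the peaks, we can therefore eliminate all unknowns except the $z_{u_j}$. Only the valleys are reached twice, so the equations that remain are $X_jz_{u_{j-1}}=Y_jz_{u_j}$. In other words, $\pi$ identifies $\Hom(L_I,N)$ with the kernel of $\Hom(D,N)$. This holds for every $N$, so $\pi$ is a cokernel of $D$.

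In the basis of $L_J$, the paths $X_j$ and $Y_j$ act as $t^{b_{j-1}}$ and $t^{a_j}$, which gives \eqref{eq:D}.
\end{proof}

\begin{lem}\label{kill}
The element $t^{n-k}$ annihilates $\Ext^1(L_I,N)$ for every $B$-module $N$.
\end{lem}

\begin{proof}
For $0\le i\le n$, let $c_i=\#(\{i+1,\dots,n\}\setminus I)$ and $z_i=t^{c_i}x^ie_0\in e_iP_0$. Then $z_n=t^{n-k}e_0=z_0$. Equations \eqref{eq:edge} hold, because $c_{i-1}=c_i$ for $i\in I$ and $c_{i-1}=c_i+1$ for $i\notin I$. We get a homomorphism $L_I\to P_0$. Followed by the map $P_0\to L_I$, $e_0\mapsto g_0$, it sends $g_i$ to $t^{c_i}x^ig_0=t^{n-k}g_i$. So multiplication by $t^{n-k}$ on $L_I$ factors through a projective module.
\end{proof}

\section{Extensions between rank 1 modules}

We now attach a sequence of numbers to a pair of rims, and show that it determines both $\Ext^1(L_I,L_J)$ and the Smith normal form of $D^*$.

\subsection{Cyclic words from the rims}
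Go once around the circle, writing $\sL$ for each edge in $J\setminus I$, writing $\sR$ for each edge in $I\setminus J$, and skipping the other edges. The result is the cyclic word
\[
w_{I,J}=\sL^{a_1}\sR^{b_1}\cdots\sL^{a_p}\sR^{b_p},
\]
where some exponents may be zero. It is \emph{balanced}, that is, it contains both letters equally often. The picture shows the running example of \cite[Section 3]{BB}, with $n=15$, the rim $I=\{2,4,9,11,12,14,15\}$ above and the rim $J=\{1,2,4,6,7,10,13\}$ below.
\[
\begin{tikzpicture}[scale=0.5]
\draw[thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(8,4)--(9,3)--(10,4)--(12,2)--(13,3)--(15,1);
\draw[thick,dashed] (0,-2)--(2,-4)--(3,-3)--(4,-4)--(5,-3)--(7,-5)--(9,-3)--(10,-4)--(12,-2)--(13,-3)--(15,-1);
\foreach \x/\yt/\yb in {0/0/-2,1/1/-3,5/1/-3,7/3/-5,8/4/-4,9/3/-3,10/4/-4,12/2/-2,13/3/-3,15/1/-1}
  \draw[dotted] (\x,\yt)--(\x,\yb);
\foreach \x in {0.5,5.5,6.5,9.5,12.5} \node at (\x,-0.5) {$\sL$};
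\foreach \x in {8.5,10.5,11.5,13.5,14.5} \node at (\x,-0.5) {$\sR$};
\node at (-1,0) {$I$};
\node at (-1,-2) {$J$};
\end{tikzpicture}
\]

For a non-empty balanced cyclic word $w$, let $s(w)$ be the number of pairs of consecutive letters $\sL\sR$ in $w$. These pairs are disjoint. We write $w'$ for the balanced cyclic word obtained by deleting all of them at once. For the empty word we set $s(w)=1$ and $w'=w$. Finally, we define
\[
s_1(w)=s(w),\qquad s_2(w)=s(w'),\qquad s_3(w)=s(w''),\qquad\dots
\]
Repeated deletion leads to the empty word, so $s_m(w)=1$ for large $m$.

\begin{re}
The left and right trapezia of \cite{BB} lie along the edges marked $\sL$ and $\sR$ respectively. For $I\ne J$, shrinking each run of equal letters to a single letter turns $w_{I,J}$ into $(\sL\sR)^s$, with $s=s(w_{I,J})$. Thus $s$ is what is called there the rank of the word, or the number of $LR$ trapezia.
\end{re}

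\subsection{The main theorem}
The following statement is \cite[Theorem 3.1]{BB}, supplemented by formula \eqref{eq:h}.

\begin{te}\label{main}
Let $I$ and $J$ be $k$-subsets, and let $s=s(w_{I,J})$. The Smith normal form of $D^*$ is $\diag(1,\dots,1,t^{h_1},\dots,t^{h_{s-1}},0)$ with $1\le h_1\le\dots\le h_{s-1}$, and there is an isomorphism of $\F[t]$-modules
\[
\Ext^1(L_I,L_J)\cong \F[t]/(t^{h_1})\times\dots\times\F[t]/(t^{h_{s-1}}).
\]
The exponents are determined by
\begin{equation}\label{eq:h}
\#\{i: h_i\ge m\}=s_m(w_{I,J})-1\qquad (m\ge1).
\end{equation}
\end{te}

The theorem will follow from a count of homomorphisms.

\begin{lem}\label{count}
For every $m\ge0$ we have
\[
\dim_\F\Hom(L_I,L_J/t^mL_J)=s_1(w_{I,J})+\dots+s_m(w_{I,J}).
\]
\end{lem}

\begin{proof}
Let $Q=Z/(t^m)$. For $N=L_J/t^mL_J$ we have $e_iN=Q$, and equations \eqref{eq:edge} become
\[
z_{i-1}=tz_i\quad (i\in J\setminus I),\qquad z_i=tz_{i-1}\quad (i\in I\setminus J),\qquad z_i=z_{i-1}\quad\text{(otherwise)}.
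\]
Define a \emph{$Q$-labelling} of a balanced cyclic word to be a choice of an element of $Q$ in each gap between consecutive letters (the empty word has one gap), such that each letter with its two neighbouring labels has the form
\[
tq\ \ \sL\ \ q\qquad\text{or}\qquad q\ \ \sR\ \ tq .
\]
By Lemma \ref{hom}, $\Hom(L_I,N)$ is the space of $Q$-labellings of $w_{I,J}$. We show by induction on $m$ that the $Q$-labellings of any balanced cyclic word $w$ form a space of dimension $s_1(w)+\dots+s_m(w)$. This is clear if $m=0$ or if $w$ is empty, so we exclude these cases.

Around each pair $\sL\sR$, a labelling reads
\[
tq\ \ \sL\ \ q\ \ \sR\ \ tq .
\]
Replace each such block by the single label $tq$. This gives a labelling of $w'$. Its labels lie in $tQ$, since a gap of $w$ that is not inside a pair $\sL\sR$ has an $\sR$ on its left or an $\sL$ on its right. Conversely, to lift a $tQ$-labelling of $w'$ to $w$ is to choose, independently for each of the $s(w)$ deleted pairs, an element $q\in Q$ with a prescribed value of $tq\in tQ$. We thus have a linear surjection from the $Q$-labellings of $w$ onto the $tQ$-labellings of $w'$. Its kernel has dimension $s(w)$, because the kernel of $t$ on $Q$ is one-dimensional. Since $tQ\cong Z/(t^{m-1})$, the induction hypothesis for $w'$ finishes the proof.
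\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend the presentation in Proposition \ref{pres} to the left by one more projective module $P$. Then $\Ext^1(L_I,L_J)$ is the kernel of the induced map $\coker D^*\to\Hom(P,L_J)$. The target is torsion-free over $Z$, and the kernel is killed by $t^{n-k}$ by Lemma \ref{kill}. Hence $\Ext^1(L_I,L_J)$ is the torsion submodule of $\coker D^*$, and every non-zero invariant factor of $D^*$ is a power of $t$. Write the Smith normal form of $D^*$ as $\diag(t^{d_1},\dots,t^{d_p})$, where $0\le d_j\le\infty$ and $t^\infty=0$. Then
\[
\Ext^1(L_I,L_J)\cong\prod_{0<d_j<\infty}Z/(t^{d_j}).
\]

By Proposition \ref{pres}, $\Hom(L_I,L_J/t^mL_J)$ is the kernel of $D^*$ on $(Z/(t^m))^p$. Comparing its dimension with Lemma \ref{count}, we obtain
\[
\sum_{j=1}^p\min(d_j,m)=s_1(w_{I,J})+\dots+s_m(w_{I,J})\qquad(m\ge 0).
\]
Subtracting consecutive identities gives $\#\{j:d_j\ge m\}=s_m(w_{I,J})$ for all $m\ge1$. Taking $m$ large, we see that exactly one $d_j$ is infinite. Taking $m=1$, we see that exactly $s-1$ of the others are positive. These are $h_1,\dots,h_{s-1}$, and they satisfy \eqref{eq:h}.
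\end{proof}

In particular, $\Ext^1(L_I,L_J)=0$ if and only if $s=1$, which is the non-crossing criterion of \cite[Proposition 5.6]{JKS}.

\begin{re}
All of the above applies unchanged to the completed algebra $B\otimes_{\F[t]}\F[[t]]$, with $Z=\F[[t]]$.
\end{re}

The proof of the theorem is complete. We end by deducing from \eqref{eq:h} two further results of \cite{BB}. Both rest on the observation that passing from $w$ to $w'$ shortens every run of equal letters by one.

\subsubsection{Algorithm}
The algorithm of \cite[Section 3.2.1]{BB} can be stated as follows. Start with the cyclic list $(a_1,b_1,\dots,a_p,b_p)$. While it has more than two entries, choose a smallest entry $h$, with neighbours $\alpha$ and $\beta$, record $h$, and replace $\alpha,h,\beta$ by the single entry $\alpha+\beta-h$.

\begin{co}
The positive numbers recorded are $h_1,\dots,h_{s-1}$, with multiplicities.
\end{co}

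\begin{proof}
Consider one step, which takes a list of length $2r$ to a list of length $2r-2$. Let $w$ and $\widetilde w$ be the balanced words having these lists as exponents. All entries of both lists are at least $h$, so each of the first $h$ rounds of deletion lowers every entry by one. Hence $s_m(w)=r$ and $s_m(\widetilde w)=r-1$ for $1\le m\le h$. After $h$ rounds, the first list has $\alpha-h,0,\beta-h$ where the second has $\alpha+\beta-2h$, so they describe the same word. Hence $s_m(w)=s_m(\widetilde w)$ for $m>h$.

The algorithm stops at a word $\sL^a\sR^a$, for which every $s_m$ equals $1$. It follows that exactly $s_m(w_{I,J})-1$ of the recorded numbers are at least $m$, and we conclude by \eqref{eq:h}.
\end{proof}

\subsubsection{Two examples}
For the rims pictured above, we have $w_{I,J}=\sL^3\sR\sL\sR^2\sL\sR^2$ and $w_{I,J}'=\sL^2\sR^2$. The numbers $s_m$ are $3,1,1,\dots$, so that
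\[
\Ext^1(L_I,L_J)\cong\F[t]/(t)\times\F[t]/(t),
\]
in agreement with \cite[Section 3.2.2]{BB}.

For $n=12$, $I=\{4,6,7,10,11,12\}$ and $J=\{1,2,3,5,8,9\}$, the successive words are $\sL^3\sR\sL\sR^2\sL^2\sR^3$, $\sL^2\sR\sL\sR^2$ and $\sL\sR$. The numbers $s_m$ are $3,2,1,1,\dots$, so that
\[
\Ext^1(L_I,L_J)\cong\F[t]/(t)\times\F[t]/(t^2).
\]

\subsubsection{Symmetry in $I$ and $J$}
Unlike the matrix $D^*$, formula \eqref{eq:h} treats the two rims alike.

\begin{co}[\cite{BB}, Theorem 3.7]
The $\F[t]$-modules $\Ext^1(L_I,L_J)$ and $\Ext^1(L_J,L_I)$ are isomorphic.
\end{co}

\begin{proof}
Exchanging $I$ and $J$ exchanges the letters $\sL$ and $\sR$. For a non-empty balanced word, $s(w)$ is half the number of runs, and $w'$ is obtained by shortening each run by one. Neither description distinguishes between the two letters. So $s_m(w_{I,J})=s_m(w_{J,I})$ for all $m$, and Theorem \ref{main} applies.
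\end{proof}

\end{document}
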